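# A short proof that one measurement determines insulating cavities in a semilinear model of the heart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta, Cerutti and Pierotti proved that one boundary measurement of the solution of $-\operatorname{div}(A\nabla u)+u^3=f$ determines planar Lipschitz cavities when $A$ is constant. We give a short proof that uses no boundary regularity of solutions and no normal derivatives. If two different cavities gave the same data, all the injected current would be absorbed in a proper part of the conductor, contrary to the maximum principle. Cusps between the cavities and contact with the outer boundary need no separate treatment. The proof applies unchanged to bounded measurable $A$, which answers a question of those authors.

## 1. The theorem

A *domain* is a connected open set. We fix the following data.

- A bounded Lipschitz domain $\Omega\subset\mathbb R^2$, a subdomain $\omega\subset\Omega$ (called $\Omega_1$ in [6]), and a nonempty open arc $\Sigma$ of $\partial\Omega$ contained in $\partial\omega$.
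- A measurable symmetric matrix field $A$ with $\lambda I\le A\le\Lambda I$, where $0<\lambda\le\Lambda<\infty$.
- A source $f\in L^\infty(\Omega)$ with $f\ge0$, $f\not\equiv0$, and $f=0$ outside $\omega$.

A *cavity* is a compact set $D\subset\overline\Omega\setminus\overline\omega$ with Lipschitz boundary. It may have several components and may touch $\partial\Omega$.

As usual, "Lipschitz boundary" means that each point of $\partial D$ lies in arbitrarily small open rectangles $B$ in which $\partial D$ is a Lipschitz graph, cutting $B$ into the two connected *halves* $B\setminus D$ and $B\cap\operatorname{int}D$. We call these rectangles *boxes* for $D$, and use the same word for $\overline\Omega$. Each of $\partial D$ and $\partial\Omega$ is a finite disjoint union of Jordan curves of finite length.

The *potential* of $D$ is the weak solution of the Neumann problem in $W=\Omega\setminus D$. That is, it is the function $u\in H^1(W)\cap L^\infty(W)$ such that

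$$
\int_W A\nabla u\cdot\nabla\varphi+(u^3-f)\varphi=0\qquad\text{for all }\varphi\in H^1(W). \tag{1}
$$

Its existence and uniqueness are proved in Section 2.

**Theorem.** *Let $D_1,D_2$ be cavities with potentials $u_1,u_2$, and let $U_i$ be the component of $\Omega\setminus D_i$ containing $\omega$. Then*

$$
u_1|_\Sigma=u_2|_\Sigma\quad\Longleftrightarrow\quad U_1=U_2 .
$$

*In particular, if $\Omega\setminus D_1$ and $\Omega\setminus D_2$ are connected, then $u_1|_\Sigma=u_2|_\Sigma$ implies $D_1=D_2$.*

### Previous results

For constant $A$ and cavities with simply connected components, the last assertion is the main theorem of Beretta, Cerutti and Pierotti [6, Theorem 5.2]. Three conditions are tacit there: $f\not\equiv0$, connectedness of $\omega$, and connectedness of $\Omega\setminus D_i$. Section 4 shows that the assertion is false if any one of them is dropped, so making them explicit loses nothing.

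The proof in [6] is the only one I know. It has four stages.

1. The potential is constructed by monotone operator theory and an approximation of $\Omega\setminus D$ by Lipschitz subdomains.
2. Unique continuation gives $u_1=u_2$ in the region that is accessible from $\Sigma$ in both conductors.
3. Green's formula shows that $u_2$ vanishes in a region between the two boundaries. There are three cases: the region is Lipschitz, it has cusps, or a cavity touches $\partial\Omega$. The last two rest on $H^{3/2}$ regularity for the Neumann problem in Lipschitz domains (Jerison–Kenig [9]), which is why $A$ is assumed constant.
4. A second unique continuation and an auxiliary Schrödinger problem give $f\equiv0$.

The theorem underlies the reconstruction method in [7], and the time-dependent model is studied in [4]. For the linear conductivity equation, see [2] for smooth unknown boundaries and [3, 5] for rough planar defects. The planar arguments use a stream function. None exists here, because $A\nabla u$ is not divergence free.

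### What is new

We keep stage 2, the customary opening of such proofs since Schiffer's argument in obstacle scattering. Stage 1 is replaced by a standard convex minimization.

The new part replaces stages 3 and 4. We choose a region $V$ such that, near every point except finitely many, the weak Neumann equation on $V$ is simply equation (1) for $u_1$ or for $u_2$. The exceptional points are removable, by the classical fact that points in the plane have zero capacity. Testing with the constant $1$ then finishes the proof.

Thus we need no $H^{3/2}$ theory, boundary integrals, approximating domains or auxiliary problem. The argument also covers boundaries that meet in infinitely many points. The extension to variable $A$, asked for in [6, Remark 5.3], requires no extra work.

## 2. Preliminaries

We quote two interior properties of linear equations. Let $W\subset\mathbb R^2$ be a bounded domain, let $A$ be as above on $W$, and let $0\le q\in L^\infty(W)$. Suppose that $v\in H^1(W)$ vanishes on a nonempty open subset of $W$. Then $v\equiv0$ in each of the following cases.

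- **(UC)** $-\operatorname{div}(A\nabla v)+qv=0$ weakly in $W$. This is unique continuation in the plane [1, Theorem 1.1].
- **(MP)** $v\ge0$ and $-\operatorname{div}(A\nabla v)+qv\ge0$ weakly in $W$. This is the strong maximum principle [8, Theorem 8.19].

We also use the Jordan curve theorem: the complement of a Jordan curve has two components, its *sides*, and the curve is the boundary of each.

**Lemma.** *For every open set $W\subset\Omega$, problem (1) has exactly one solution $u\in H^1(W)\cap L^\infty(W)$. It satisfies $0\le u\le M:=\|f\|_\infty^{1/3}$.*

*Proof.* The functional

$$
E(v)=\int_W \tfrac12A\nabla v\cdot\nabla v+\tfrac14v^4-fv
$$

is continuous, strictly convex and coercive on the reflexive space $X=H^1(W)\cap L^4(W)$. So it has exactly one critical point, its minimizer $u$.

The function $t\mapsto t^4/4-f(x)t$ decreases for $t\le0$ and increases for $t\ge M$. Hence replacing $u$ by $\min(u^+,M)$ does not increase $E$, and so $0\le u\le M$. The Euler equation is (1) for $\varphi\in X$, and it extends to $\varphi\in H^1(W)$ by truncating $\varphi$. Any bounded solution of (1) is a critical point of $E$, and therefore equals $u$. ∎

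## 3. Proof of the theorem

Assume that $u_1=u_2$ on $\Sigma$. Let $G$ be the component of $\Omega\setminus(D_1\cup D_2)$ containing $\omega$. Then $G\subset U_1\cap U_2$, and $f=0$ outside $G$. We prove that $G=U_2$. By symmetry, it follows that $G=U_1$ too.

### Step 1. The potentials agree in $G$

Take a box $B$ for $\overline\Omega$ about a point of $\Sigma$, so small that it misses $D_1\cup D_2$ and $B\cap\partial\Omega\subset\Sigma$. The half $B\cap\Omega$ is connected and meets $\omega$, so it lies in $G$.

On $G$, put $w=u_1-u_2$ and $q=u_1^2+u_1u_2+u_2^2$. On $B\setminus\Omega$, put $w=q=0$ and $A=\lambda I$. Since $w$ has zero trace on $\Sigma$, we have $w\in H^1(G\cup B)$. Testing both equations (1) with $\varphi\in C_c^\infty(G\cup B)$ and subtracting gives

$$
-\operatorname{div}(A\nabla w)+qw=0\quad\text{in }G\cup B .
$$

As $w=0$ on $B\setminus\overline\Omega$, (UC) yields $u_1=u_2$ in $G$.

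### Step 2. Choice of a region $V$

Suppose that $G\ne U_2$. Since $U_2$ is connected, $\Gamma=U_2\cap\partial G$ is nonempty. It lies in $\partial D_1$, because $\partial G\subset\partial\Omega\cup\partial D_1\cup\partial D_2$.

Let $B\subset U_2$ be a box for $D_1$ about a point of $\Gamma$. The half $B\setminus D_1$ is a connected subset of $\Omega\setminus(D_1\cup D_2)$ that meets $G$. Hence

$$
G\cap B=B\setminus D_1,\qquad \Gamma\cap B=\partial D_1\cap B. \tag{2}
$$

So $\Gamma$ is relatively open in $\partial D_1$, and its components are Jordan curves or open arcs. The endpoints of these arcs lie in

$$
\partial G\setminus\Gamma\ \subset\ \partial U_2\ \subset\ K:=\partial\Omega\cup\partial D_2 .
$$

**Claim.** *There is an open set $V$ with $G\subset V\subset U_2$ such that $S=U_2\cap\partial V$ is a nonempty union of finitely many components of $\Gamma$, and $V$ coincides with $G$ near each point of $S$.*

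If $\Gamma$ has finitely many components, take $V=G$.

Otherwise $\Gamma$ has arbitrarily short components, since $\partial D_1$ has finite length. The set $K$ is a finite union of Jordan curves, so it has finitely many components, each compact and arcwise connected. Thus a short enough component $\gamma$ of $\Gamma$ is an arc whose two endpoints are joined by a simple arc in $K$. As $K$ misses $U_2$, the two arcs form a Jordan curve $J$ with $J\cap U_2=\gamma$.

The connected set $G$ misses $J$, so it lies in one side $O$ of $J$. Put $V=O\cap U_2$. Then $S=\gamma$. In a box $B\subset U_2$ for $D_1$ about a point of $\gamma$, the set $\Gamma\cap B$ is connected by (2), so $J\cap B=\partial D_1\cap B$. Both sides of $J$ meet $B$, so the two halves of $B$ lie in different sides. One half is $G\cap B\subset O$. Hence $V\cap B=G\cap B$, and the claim is proved.

### Step 3. All the current is absorbed in $V$

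By the claim, the set of endpoints $P=\overline S\setminus S$ is finite. Consider the continuous linear functional

$$
\ell(\varphi)=\int_V A\nabla u_2\cdot\nabla\varphi+(u_2^3-f)\varphi,\qquad\varphi\in H^1(\mathbb R^2).
$$

Every point $p\in\mathbb R^2\setminus P$ has a neighbourhood $B$ such that $\ell(\varphi)=0$ for all $\varphi\in C_c^\infty(B)$:

- If $p\in S$, take a box $B\subset U_2$ with $V\cap B=G\cap B=B\setminus D_1$. On this set $u_2=u_1$. So $\ell(\varphi)=0$ is equation (1) for $u_1$, tested with $\varphi$.
- If $p\notin\overline S$, take a disc $B$ missing $\overline S$. The boundary of $V$ relative to $\Omega\setminus D_2$ is $S$, so the indicator function $\chi_V$ is locally constant on $B\cap(\Omega\setminus D_2)$. Hence $\chi_V\varphi\in H^1(\Omega\setminus D_2)$, with gradient $\chi_V\nabla\varphi$. So $\ell(\varphi)=0$ is equation (1) for $u_2$, tested with $\chi_V\varphi$.

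By a partition of unity, $\ell$ vanishes on $C_c^\infty(\mathbb R^2\setminus P)$.

This space is dense in $H^1(\mathbb R^2)$. Indeed, for $0<\varepsilon<1$ the function

$$
\eta_\varepsilon(x)=\min\Big\{1,\ \frac{\log^+(|x|/\varepsilon^2)}{\log(1/\varepsilon)}\Big\}
$$

vanishes near $0$, equals $1$ for $|x|\ge\varepsilon$, and satisfies $\int|\nabla\eta_\varepsilon|^2=2\pi/\log(1/\varepsilon)$. So each $\varphi\in C_c^\infty(\mathbb R^2)$ is the $H^1$ limit of $\varphi\prod_{p\in P}\eta_\varepsilon(\cdot-p)$ as $\varepsilon\to0$, and these functions can be mollified.

Therefore $\ell=0$. Take $\varphi=1$ on $\Omega$, first in $\ell$ and then in equation (1) for $u_2$. Since $f=0$ outside $G\subset V$, we get

$$
\int_V u_2^3=\int_\Omega f=\int_{\Omega\setminus D_2}u_2^3. \tag{3}
$$

### Step 4. Conclusion

As $u_2\ge0$, identity (3) gives $u_2=0$ almost everywhere in $U_2\setminus V$. This set contains the open half $B\cap\operatorname{int}D_1$ of a small box about a point of $S$. By (MP) with $q=u_2^2$, we have $u_2\equiv0$ in $U_2$. Then (3) gives $\int_\Omega f=0$, a contradiction. Hence $U_1=G=U_2$.

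Conversely, suppose that $U_1=U_2=U$. Test functions on a component extend by zero, so both potentials solve (1) with $W=U$. By the Lemma they agree in $U$, and hence on $\Sigma$.

Finally, $D_i$ is the closure of its interior, which lies in $\Omega$. If $\Omega\setminus D_i$ is connected, it follows that $D_i=\overline{\Omega\setminus U_i}$. This gives the last assertion. ∎

## 4. The tacit hypotheses are necessary

This section is not used in the proof. It shows that none of the three conditions mentioned in Section 1 can be dropped from the assertion $D_1=D_2$, even for $A=I$ and simply connected cavities.

**Nonzero source.** If $f\equiv0$, every potential vanishes.

**Connectedness of $\Omega\setminus D_i$.** This is automatic when the components of $D_i$ are simply connected and lie inside $\Omega$. It can fail when they touch $\partial\Omega$. Take

$$
\Omega=(0,5)\times(0,1),\quad \omega=(0,1)^2,\quad D_1=[2,3]\times[0,1],\quad D_2=[2,4]\times[0,1].
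$$

Then $U_1=U_2$, so the data agree. For such cavities, the theorem says exactly what the data determine.

**Connectedness of $\omega$.** The proof uses this only to ensure that $G$ both borders $\Sigma$ and carries the whole source. Without it, uniqueness can fail.

Cut an annulus $\Omega$ into seven congruent closed sectors $T_{-3},\dots,T_3$, in cyclic order. Let $\rho$ be the reflection with $\rho T_j=T_{-j}$. Let $f$ consist of three identical small radial bumps, centred at the midpoints of $T_0$, $T_3$ and $T_{-3}$. Let $\omega$ be the union of $\operatorname{int}(T_3\cup T_{-3})$ and an open sector slightly narrower than $T_0$. Take $\Sigma\subset\partial\Omega\cap T_3$, $D_1=T_1$ and $D_2=T_{-1}$. Both sets $\Omega\setminus D_i$ are connected.

The conductor $\Omega\setminus D_1$ is a chain of three double sectors,

$$
T_0\cup T_{-1},\qquad T_{-2}\cup T_{-3},\qquad T_3\cup T_2 .
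$$

Each of them, together with its source, is the mirror image of the preceding one. Their Neumann solutions therefore fit together to form $u_1$. In particular, $u_1\circ\rho=u_1$ on $T_3\cup T_{-3}$. Since $u_2=u_1\circ\rho$, the data on $\Sigma$ agree, although $D_1\ne D_2$.

## References

1. G. Alessandrini, *Strong unique continuation for general elliptic equations in 2D*, J. Math. Anal. Appl. 386 (2012), 669–676. arXiv:1004.4527.
2. G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, *Optimal stability for inverse elliptic boundary value problems with unknown boundaries*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 755–806.
3. G. Alessandrini, L. Rondi, *Optimal stability for the inverse problem of multiple cavities*, J. Differential Equations 176 (2001), 356–386.
4. A. Aspri, E. Beretta, E. Francini, D. Pierotti, S. Vessella, *On an inverse problem with applications in cardiac electrophysiology*, arXiv:2407.08863 (2024).
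5. Z. Belhachmi, D. Bucur, *Stability and uniqueness for the crack identification problem*, SIAM J. Control Optim. 46 (2007), 253–273.
6. E. Beretta, M. C. Cerutti, D. Pierotti, *On a nonlinear model in domains with cavities arising from cardiac electrophysiology*, Inverse Problems 38 (2022), 105005. Our numbering and description follow arXiv:2106.04213.
7. E. Beretta, M. C. Cerutti, D. Pierotti, L. Ratti, *On the reconstruction of cavities in a nonlinear model arising from cardiac electrophysiology*, ESAIM Control Optim. Calc. Var. 29 (2023), article 36.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
9. D. Jerison, C. E. Kenig, *The Neumann problem on Lipschitz domains*, Bull. Amer. Math. Soc. (N.S.) 4 (1981), 203–207.
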